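# The Stokes constant of the analytic Hopf-zero singularity: positivity, zeros and explicit bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In analytic unfoldings of the Hopf-zero singularity, the one-dimensional heteroclinic connection breaks down whenever a certain Stokes constant $\Theta$ is not zero. Baldomá, Capiński, Guardia and Seara verified this condition for two vector fields by a computer assisted proof. We prove analytically that $\Theta>0$ for an infinite-dimensional class of singularities, with no smallness assumption. For the perturbations $az^n$, $n\ge3$, we treat the whole range of parameters. The constant is given by an entire function of one combination of them. This function has no zeros on the positive half-line and infinitely many on the negative one, whose asymptotic location we determine. We also obtain, by hand, much sharper enclosures for the two known examples.

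## 1 Introduction

When a system couples a fast rotation with slow hyperbolic motion, the splitting of its invariant manifolds is often exponentially small. The asymptotic formula for the splitting then contains a Stokes constant, which depends on all the Taylor coefficients of the system. The formula proves that the manifolds split only if this constant is not zero. For the Hopf-zero singularity, this is one of the conditions that lead to Shilnikov chaos [BIS20].

In [BCGS23] the constant was enclosed, using interval arithmetic, for two concrete singularities. The same strategy was later applied to the Lagrange point $L_3$ [BCGG23]. Such computations cover a bounded set of parameters, so they cannot decide whether the constant vanishes somewhere in a whole family. The purpose of this paper is to answer that question for the family that contains the first example of [BCGS23].

### 1.1 The Hopf-zero singularity and its unfolding

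We consider

$$\dot x=-xz+\alpha y+f,\qquad \dot y=-\alpha x-yz+g,\qquad \dot z=z^2+b(x^2+y^2)+h,\tag{1.1}$$

where $\alpha>0$, $b\in\mathbb R$, and $f,g,h$ are real analytic functions of $(x,y,z)$ of order three. We assume that $h$ has no $z^3$ term. In the notation of [BCGS23] this is the case $c=h_0=0$, which includes both of their examples.

Adding $-\delta^2$ to the third equation creates two saddle-foci near $(0,0,\pm\delta)$.

**Theorem 1.1** ([BCS13]). *As $\delta\to0^+$, the distance in the plane $z=0$ between the one-dimensional invariant manifolds of the two saddle-foci is*

$$\delta^{-1}e^{-\frac{\alpha\pi}{2\delta}}\left(|\Theta|+O\big(1/\log(1/\delta)\big)\right),$$

*where $\Theta$ is the constant in Theorem 1.2.*

### 1.2 The inner equation

In the variables $\phi=x+iy$, $\varphi=x-iy$, $s=-1/z$, the orbits of (1.1) satisfy

$$\frac{d\phi}{ds}=\frac{(-i\alpha+s^{-1})\phi+f+ig}{1+s^2(b\phi\varphi+h)},\qquad \frac{d\varphi}{ds}=\frac{(i\alpha+s^{-1})\varphi+f-ig}{1+s^2(b\phi\varphi+h)}.\tag{1.2}$$

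**Theorem 1.2** ([BS08], see also [BCS13]). *For suitable $\beta,\rho_0>0$, equation (1.2) has analytic solutions $(\phi^\pm,\varphi^\pm)=O(|s|^{-3})$ in the domains $\{|\operatorname{Im}s|>\rho_0\mp\beta\operatorname{Re}s\}$. There is $\Theta\in\mathbb C$ such that, as $s\to-i\infty$,*

$$(\phi^+-\phi^-,\ \varphi^+-\varphi^-)=se^{-i\alpha s}\left[(\Theta,0)+O(|s|^{-1})\right].$$

### 1.3 Main results

From now on $g=0$. Define

$$\mathsf f(x,v,u)=-if(x,-iv,-iu),\qquad \mathsf h(x,v,u)=-h(x,-iv,-iu).$$

**Theorem 1.3.** *Assume that $b\ge0$ and that all Taylor coefficients of $\mathsf f$ and $\mathsf h$ are real and non-negative. Write $\mathsf f(0,0,u)=\sum f_ju^j$. Then $\Theta$ is real and*

$$\Theta\ \ge\ 2\pi\sum_{j\ge3}\frac{f_j\alpha^j}{j!}.$$

*Moreover, $\Theta=0$ if and only if the $z$-axis is invariant.*

The fields in Theorem 1.3 are reversible under $(x,y,z)\mapsto(x,-y,-z)$. They are conservative if $f=f(y,z)$ and $h=h(x,y)$.

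Next we consider the family

$$f=az^n+\kappa xyz,\qquad g=h=0,\qquad n\ge3,\quad a\neq0.\tag{1.3}$$

**Theorem 1.4.** *There is an entire function $G_n$ on $\mathbb C^2$, with non-negative Taylor coefficients and $G_n(0,0)=1$, such that for (1.3)*

$$\Theta=\frac{2\pi(-i)^{n+1}a\alpha^n}{n!}\,G_n(\lambda,\nu),\qquad \lambda=(-1)^{n+1}a^2b\,\alpha^{2n-4},\quad \nu=(-i)^na\kappa\,\alpha^{n-1}.$$

*It satisfies $\log|G_n|\le C(1+|\lambda|^{2/5}+|\nu|^{1/2})$, with $C=C(n)$.*

Hence, if $(-1)^{n+1}b\ge0$, then $\Theta\ne0$ for $\kappa=0$, and also for all $\kappa$ outside a discrete set. The next theorem shows that the sign condition on $b$ cannot be removed.

**Theorem 1.5.** *Let $N=2n-2$, $\vartheta=\pi/N$ and $\gamma=n-\frac1{N+1}$. There is $K_n>0$ such that, as $m\to\infty$, uniformly in $|\arg m|\le\vartheta$,*

$$G_n(-m^N,0)=2K_n\,m^{-\gamma}e^{m\vartheta\cot\vartheta}\left[\cos\big(\vartheta(m-\gamma)\big)+o\big(e^{\vartheta|\operatorname{Im}m|}\big)\right].\tag{1.4}$$

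*Consequently $G_n(\cdot,0)$ has infinitely many zeros. Outside a bounded set they are simple and negative, and they form a sequence*

$$\lambda_k=-N^N\Big(k+\tfrac1{N+1}+o(1)\Big)^N,\qquad k\to\infty .$$

Thus, for $f=az^3$, the connection breaks down for all $\alpha>0$, $a\ne0$, $b\ge0$. On the other hand, $\Theta$ vanishes along a sequence $a^2b\alpha^2=-(4k+\frac45+o(1))^4$. For even $n$ the zeros occur with $b>0$.

The examples of [BCGS23] are the cases $n=3$, $\alpha=a=b=1$ of (1.3).

**Theorem 1.6.** *The function $G_3$ has no zeros with $|\lambda|/200+|\nu|/450\le1$. For $n=3$ and $\alpha=a=b=1$,*

$$\begin{aligned}
\kappa=0:&\quad 1.048950<\Theta<1.048953,\\
\kappa=2:&\quad |\Theta-(1.0489503+0.0026283\,i)|<1.1\cdot10^{-5},\\
\kappa=4:&\quad |\Theta-(1.0489503+0.0052566\,i)|<2.5\cdot10^{-5}.
\end{aligned}$$

For $\kappa=0$, the best enclosure in [BCGS23] has real part $[1.047906,\,1.049289]$. Their second example is stated with $\kappa=2$, but the vector field integrated in Appendix B of the arXiv version has $\kappa=4$, so we treat both values. Their enclosure $[1.036525,\,1.0612062]+[0.004738,\,0.005355]\,i$ contains our value for $\kappa=4$.

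Several ideas used below have precedents.

- Reading a Stokes constant from the late coefficients of a formal solution is classical. It is used for rigorous bounds in [CCK06], and for saddle-nodes in [KS24, K24].
- A sign argument gives non-vanishing for the Hénon map [GS01]. In our problem the recurrence has terms of both signs. The new ingredient that controls them is Lemma 2.3.
- The closest analogue of Theorem 1.5 is in [BGLP26]. There, an oscillatory formula for the Stokes constant of a fifth order KdV equation is derived by matching with a second inner equation, whose own constant enters through its numerical value. We follow the same scheme, and Lemma 2.3 proves that our second constant is not zero.
- An auxiliary solution passing between two singularities is used in [BGP24].

**Remark 1.7.** We do not prove that all the zeros of $G_n(\cdot,0)$ are real, nor do we describe the full zero set when $\kappa\ne0$. We also do not study the splitting at the zeros of $\Theta$. By analogy with [TP06], one expects persistent connections near them.

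Section 2 proves Theorems 1.3 and 1.4, Section 3 proves Theorem 1.6, and Section 4 proves Theorem 1.5.

## 2 Positivity of the Stokes constant

The argument has two parts. First we express $\Theta$ through the formal solution of the inner equation. Then we show that the coefficients of this solution are non-negative.

Set $z=-iu$, $y=-iv$, $p=\phi=v+x$ and $q=-\varphi=v-x$. Then $s=-i/u$, and (1.2) becomes

$$\alpha p=\mathsf f+Lp,\qquad \alpha q=\mathsf f-Lq,\qquad L=u+W\frac{d}{du},\qquad W=u^2+b\,pq+\mathsf h.\tag{2.1}$$

The solutions of Theorem 1.2 give solutions $(p^\pm,q^\pm)$, defined for small $u\neq0$ with $\pm\operatorname{Im}(1/u)\ge0$. They satisfy

$$p^+-p^-=-iu^{-1}e^{-\alpha/u}\big(\Theta+O(u)\big),\qquad u\to0^+.\tag{2.2}$$

### 2.1 The Stokes constant as a limit of coefficients

Let $J=\operatorname{diag}(-1,1)$. The following lemma is proven in Appendix A.

**Lemma 2.1.** *Let $\Delta=(\Delta_1,\Delta_2)$ solve $d\Delta/d\sigma=(J+\mathcal M(\sigma))\Delta$.*

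1. *Consider a horizontal segment on which $\|\mathcal M\|\le1/4$. If $|\Delta_2|\ge|\Delta_1|$ at some point, this persists to the right, and $|\Delta_2|$ grows at exponential rate at least $1/2$. The same holds to the left with the indices exchanged.*
2. *Suppose that $\Delta$ is bounded and $\mathcal M=O(1/|\sigma|)$ near infinity in a sector around one half of the imaginary axis. Then $\Delta\equiv0$.*

With $\sigma=\alpha/u$, the difference of two $O(u^3)$ solutions of (2.1) satisfies such a system. Therefore:

**(U)** $(p^\pm,q^\pm)$ is the only solution of size $O(u^3)$ in a sector around the half-line $1/u\in\pm i\mathbb R_+$.

Equation (2.1) also has a unique formal solution $p=\sum_{j\ge3}p_ju^j$, $q=\sum_{j\ge3}q_ju^j$. It is the limit of the iteration

$$(p,q)\longmapsto\big((\alpha-L)^{-1}\mathsf f,\ (\alpha+L)^{-1}\mathsf f\big),\tag{2.3}$$

where $L$ and $\mathsf f$ are evaluated at the previous iterate. Indeed, each step raises the order of the difference between two inputs by at least two.

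**Proposition 2.2.** *Let $Q=\mathsf f+(W-u^2)p'=\sum Q_ju^j$, evaluated on the formal solution. Then*

$$\Theta=2\pi\lim_{j\to\infty}\frac{\alpha^{j+1}p_j}{j!},\qquad \frac{\alpha^{j+1}p_j}{j!}=\sum_{k\le j}\frac{\alpha^kQ_k}{k!}.$$

*Proof.* The second identity follows from the recurrence $\alpha p_j=jp_{j-1}+Q_j$.

Since (1.1) is real, (U) gives $\phi^\pm(s)=\overline{\varphi^\pm(\bar s)}$. Hence $p^+-p^-=O(e^{-\alpha/|u|})$ as $u\to0^-$.

Let $\tilde p$ equal $p^+$ on the lower half of a small disc $|u|\le u_0$, and $p^-$ on the upper half. Cauchy's formula gives

$$\tilde p(u)=\frac1{2\pi i}\oint_{|t|=u_0}\frac{\tilde p(t)}{t-u}\,dt+\frac1{2\pi i}\int_{-u_0}^{u_0}\frac{p^-(t)-p^+(t)}{t-u}\,dt .$$

Expanding $1/(t-u)$ shows that $\tilde p$ has an asymptotic power series in sectors around the imaginary axis. The same holds for the second component. These series can be differentiated, so they are the formal solution. Thus

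$$p_j=\frac1{2\pi i}\int_{-u_0}^{u_0}\frac{p^-(t)-p^+(t)}{t^{j+1}}\,dt+O(u_0^{-j})=\frac{j!}{2\pi\alpha^{j+1}}\big(\Theta+O(1/j)\big),$$

where we used (2.2). ∎

### 2.2 A positivity lemma

We write $F\succeq F_0$ if $F-F_0$ has non-negative coefficients. If the coefficients are polynomials in some parameters, this means that those polynomials have non-negative coefficients.

In (2.1), the series $q$ has coefficients of both signs. The key fact is that the product $pq$ does not.

**Lemma 2.3.** *Let $\alpha>0$, $\theta\in\{0,1\}$, $F\succeq0$, and $W\succeq0$ with $W=O(u^2)$. Let $L=\theta u+W\,d/du$, $p=(\alpha-L)^{-1}F$ and $q=(\alpha+L)^{-1}F$. Then*

$$p+q\succeq0,\qquad p-q\succeq0,\qquad pq\succeq F^2/\alpha^2.$$

*Proof.* The first two claims follow by expanding the inverses in powers of $L$.

For the third claim we use two variables $u_1,u_2$. Let $\mathcal K$ be the smallest set of formal series that is closed under products and formally convergent sums, and that contains the non-negative constants and

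$$u_1u_2,\qquad u_1^k+u_2^k,\qquad u_1^k-u_2^k\qquad(k\ge1).$$

Setting $u_1=u_2=u$ in an element of $\mathcal K$ gives a series $\succeq0$. Writing $F=\sum F_ju^j$, we have

$$F(u_1)F(u_2)=\sum_jF_j^2(u_1u_2)^j+\sum_{j<k}F_jF_k(u_1u_2)^j\big(u_1^{k-j}+u_2^{k-j}\big)\in\mathcal K .$$

For $l\ge1$, the derivations $D_\pm=u_1^{l+1}\partial_1\pm u_2^{l+1}\partial_2$ satisfy

$$\begin{aligned}
D_\pm(u_1u_2)&=u_1u_2(u_1^l\pm u_2^l),\\
D_\pm(u_1^k+u_2^k)&=k(u_1^{k+l}\pm u_2^{k+l}),\\
D_\pm(u_1^k-u_2^k)&=k(u_1^{k+l}\mp u_2^{k+l}).
\end{aligned}$$

So they preserve $\mathcal K$, as does multiplication by $u_1\pm u_2$.

Let $L_i$ be $L$ acting on $u_i$, and let $L_\pm=\frac12(L_1\pm L_2)$. These operators commute and raise the degree. By the above, $L_\pm$ preserve $\mathcal K$. Since $(\alpha-L_1)(\alpha+L_2)=(\alpha-L_-)^2-L_+^2$, we get

$$p(u_1)q(u_2)=\sum_{k\ge0}L_+^{2k}(\alpha-L_-)^{-2k-2}\,F(u_1)F(u_2).$$

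The operator on the right is a power series in $L_+,L_-$ with non-negative coefficients and constant term $\alpha^{-2}$. Hence $p(u_1)q(u_2)-\alpha^{-2}F(u_1)F(u_2)\in\mathcal K$. It remains to set $u_1=u_2$. ∎

*Proof of Theorem 1.3.* If $x,v,pq\succeq0$, then $\mathsf f\succeq0$ and $W\succeq u^2$. By Lemma 2.3, the iteration (2.3) preserves the conditions $x,v,pq\succeq0$. Starting from zero, we conclude that the formal solution satisfies them.

Therefore $Q\succeq\mathsf f(0,0,u)$, and Proposition 2.2 gives the lower bound. In particular $\Theta>0$ unless $f(0,0,z)\equiv0$, which is the condition for the axis to be invariant. In that case $p=q=0$ is the formal solution, and $\Theta=0$. ∎

### 2.3 Dependence on the parameters

*Proof of Theorem 1.4.* For (1.3) we have $\mathsf f=(-i)^{n+1}au^n+i\kappa uxv$. Scale $u$ by $\alpha$, and $(p,q)$ by $(-i)^{n+1}a\alpha^{n-1}$. This turns (2.1) into

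$$p=\mathsf f+Lp,\quad q=\mathsf f-Lq,\qquad \mathsf f=u^n+\nu uxv,\quad W=u^2+\lambda R,\quad R=pq.\tag{2.4}$$

Proposition 2.2 gives the formula for $\Theta$, with

$$G_n=\lim_{j\to\infty}\frac{n!\,p_j}{j!},\qquad \frac{n!\,p_j}{j!}=1+n!\sum_{k\le j}\frac{[\lambda Rp'+\nu uxv]_k}{k!}\quad(j\ge n).\tag{2.5}$$

Here $[\,\cdot\,]_k$ denotes the coefficient of $u^k$.

As in the previous proof, $x,v,R\succeq0$, now as series in $(u,\lambda,\nu)$. So the polynomials $n!\,p_j/j!$ increase with $j$, coefficient by coefficient. It is therefore enough to bound them, uniformly in $j$, for $\lambda,\nu\ge0$.

From (2.4) we obtain

$$(u^2R)'+\lambda RR'=2\,\mathsf f\,x,\tag{2.6}$$

and hence $(l+2)R_l\le2x_{l+1-n}+2\nu[x^2v]_l$.

For $M\ge1$, put $\varrho_j=(j^2+M^2)^{1/2}$, $B_n=1$ and $B_j=\varrho_jB_{j-1}$. The ratios $\varrho_j$ increase, so $B_iB_k\le B_{i+k-n}$ for $i,k\geq n$. We prove by induction that $p_j\le B_j$. Below, $C$ denotes constants that depend only on $n$.

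Assume the bound for indices less than $j$, and recall that $x,v\preceq p$. For $3n\le l\le j$,

$$[x^2v]_l\le l^2B_{l-2n}\le CM^{-2}B_{l+1-n},$$

while $[x^2v]_l=0$ for $l<3n$. If $M^2\ge C\nu$, it follows that $R_l\le4B_{l+1-n}/(l+2)$.

The nonlinear terms in the recurrence vanish for $j\le2n$. For $j>2n$,

$$[Rp']_j\le4j\log j\;B_{j-4},\qquad [uxv]_j\le jB_{j-4},\qquad B_{j-4}\le C\varrho_j^{-3}B_{j-1}.$$

Using $\log j\le\sqrt j$, we find

$$p_j\le\big(j+C\lambda\varrho_j^{-3/2}+C\nu\varrho_j^{-2}\big)B_{j-1}.$$

Since $\varrho_j-j\ge M^2/(2\varrho_j)$, the induction closes for $M=C'(1+\lambda^{2/5}+\nu^{1/2})$ with $C'$ large. Finally,

$$\frac{n!\,p_j}{j!}\le\prod_{k\ge1}\Big(1+\frac{M^2}{k^2}\Big)^{1/2}\le e^{\pi M/2}.\qquad∎$$

## 3 Examples

In this section $n=3$. We compute the linear part of $G_3$ exactly and bound the rest. Define $\mathcal B(F)=6\sum_j[F]_j/j!$. By (2.5),

$$G_3=1+\lambda\mathcal B(Rp')+\nu\mathcal B(uxv).$$

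We will use repeatedly the Beta integral and the telescoping sum

$$\sum_{k\ge k_0}\frac{k!}{(k+r)!}=\frac{k_0!}{(r-1)(k_0+r-1)!}.$$

### 3.1 The linear part

For $\lambda=\nu=0$, the series $p$ equals $P=\frac16\sum_{j\ge3}j!\,u^j$. The series $x^0$ and $v^0$ are its even and odd parts. By (2.6), $R^0_l=\frac{(l-2)!}{3(l+2)}$ for even $l\ge6$, and the other coefficients of $R^0$ vanish.

The coefficients of $\lambda$ and $\nu$ in $G_3$ are therefore

$$\begin{aligned}
g_1&=\mathcal B(R^0P')=\sum_{l=6,8,\dots}(6l-10)\frac{(l-4)!}{(l+2)!}=\frac1{60}\int_0^1\frac{t^2(1-t)^3(4+11t)}{1+t}\,dt\\
&=\frac{467}{720}-\frac{14}{15}\log2=0.001673742\ldots,\\[4pt]
g_2&=\mathcal B(ux^0v^0)=\frac16\int_0^1\frac{t^3(1-t)^2}{(1+t)(2-t)}\,dt=\frac29\log2-\frac{11}{72}=0.001254929\ldots
\end{aligned}$$

### 3.2 The remainder

**Lemma 3.1.** *For $\varepsilon>0$, let*

$$\mathcal E=\varepsilon\left[\frac{2+(1+\varepsilon)(2+\varepsilon)}{2640}\,|\lambda|+\frac{1+\varepsilon}{2160}\,|\nu|\right].$$

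*If $g_1|\lambda|+g_2|\nu|+\mathcal E\le\varepsilon$, then $|G_3-1-g_1\lambda-g_2\nu|\le\mathcal E$.*

*Proof.* Since $G_3$ has non-negative coefficients, we may assume $\lambda,\nu\ge0$. Let $T=\frac16\sum_{j\ge8}j!\,u^j$.

We have $R^0\preceq2u^3P$ and $P^2\preceq4u^3P$. The second inequality says that

$$\sum_{k=3}^{j-3}\frac{k!\,(j-k)!}{3!\,(j-3)!}\le4.$$

For $j\le9$ there are at most four terms, each at most $1$. For $j\ge10$ the sum is at most $2+\frac8{j-3}+\frac{20(j-9)}{(j-3)(j-4)}$, which is less than $4$.

These two inequalities give

$$\begin{aligned}
\mathcal B(R^0T')&\le\frac13\sum_{j\ge3,\,k\ge8}\frac{j!\,(k+1)!}{(j+k+2)!}=\frac13\sum_{j\ge3}\frac{9!\,j!}{j\,(j+9)!}\le\frac1{1320},\\
\mathcal B(TPP')&\le\frac13\sum_{j\ge8,\,k\ge3}\frac{(k+3)\,j!\,k!}{(j+k+2)!}=\frac13\sum_{k\ge3}\frac{k+3}{k+1}\,\frac{8!\,k!}{(k+9)!}\le\frac1{2640}.
\end{aligned}$$

Moreover,

$$\mathcal B(uTP)=\frac16\int_0^1t^7(1-t)^2dt=\frac1{2160}.$$

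The series $x-x^0$ and $v-v^0$ are $\succeq0$, and their sum is $p-P=O(u^8)$. Suppose that $6p_k/k!\le1+\varepsilon$ for $k<j$. Then $p-P\preceq\varepsilon T$ up to order $j-1$. Since $R=v^2-x^2$, up to order $j$ we have

$$\begin{aligned}
Rp'&\preceq R^0P'+\varepsilon R^0T'+\varepsilon(1+\varepsilon)(2+\varepsilon)TPP',\\
uxv&\preceq ux^0v^0+\varepsilon(1+\varepsilon)uTP.
\end{aligned}$$

By (2.5), $6p_j/j!\le1+g_1\lambda+g_2\nu+\mathcal E\le1+\varepsilon$. This closes the induction, and we let $j\to\infty$. ∎

*Proof of Theorem 1.6.* For $\varepsilon=1$,

$$g_1|\lambda|+g_2|\nu|+\mathcal E\le0.00471|\lambda|+0.00219|\nu|,$$

which is less than $1$ in the stated region. There $|G_3-1|<1$.

In the examples, $\Theta=\frac\pi3G_3(1,i\kappa)$. The hypothesis of Lemma 3.1 holds with the following values.

| $\kappa$ | $\varepsilon$ | upper bound for $\mathcal E$ |
|---|---|---|
| 0 | 0.00168 | $2.55\cdot10^{-6}$ |
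| 2 | 0.0042 | $1.03\cdot10^{-5}$ |
| 4 | 0.0068 | $2.31\cdot10^{-5}$ |

We have $\frac\pi3(1+g_1)=1.04895029\ldots$ and $\frac\pi3g_2=0.00131415\ldots$, and the remainder is non-negative when $\kappa=0$. The three enclosures follow. ∎

## 4 The zeros of the Stokes constant

We now prove Theorem 1.5. We take $\nu=0$ in (2.4) and write $G=G_n(\cdot,0)$. Until Section 4.5, $\lambda=-m^N$ with $m$ real and large.

In a suitable time, the slow dynamics has two relevant singularities, which are complex conjugate. We compare $p^+$ with a real solution that passes between them. Their difference is governed by a limit equation at the upper singularity.

### 4.1 The new time and the domains

Put

$$Y=\frac1{mu},\qquad w=\lambda u^N=-Y^{-N},\qquad W_0=u^2(1+w).$$

Define

$$\sigma=mS(Y),\qquad S(Y)=Y-\int_Y^\infty\frac{dt}{t^N-1}.$$

Then $d\sigma/du=-1/W_0$. For fixed $m$, we have $\sigma=1/u+O(u^3)$ as $u\to0$.

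In the variable $Y^N$, the function $S$ is a Schwarz–Christoffel integral. On the boundary of the sector $0<\arg Y<\vartheta$ it acts as follows.

- It sends $Y=0$ to $S_*=Ae^{i\vartheta}=\vartheta\cot\vartheta+i\vartheta$, where $A=\int_0^\infty\frac{dt}{1+t^N}=\frac{\vartheta}{\sin\vartheta}$.
- It maps $(1,\infty)$ onto $\mathbb R$, and $(0,1)$ onto $S_*-\mathbb R_+$.
- It maps the ray $\arg Y=\vartheta$ onto $S_*+e^{i\vartheta}\mathbb R_+$.

Hence it maps the sector conformally onto

$$\{0<\operatorname{Im}S<\max(\vartheta,\ \tan\vartheta\operatorname{Re}S)\}.$$

By reflection, the inverse $Y(S)$ is analytic outside the regular $N$-gon with vertices $S_*e^{2ik\vartheta}$. It also continues through the right side of this polygon into the strip $|\operatorname{Im}S|<\vartheta$.

Let $\sigma_*=mS_*$ and $\zeta=\sigma-\sigma_*$. For a large constant $\rho$, define

$$H^\pm=\{\operatorname{Re}\zeta\pm\tan\vartheta\operatorname{Im}\zeta>\rho\},\qquad \Omega^+=H^+,\qquad \Omega^0=\{\sigma:\ \sigma,\bar\sigma\in H^-\}.$$

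So $\Omega^0$ is a wedge with a real vertex, and $V:=\Omega^+\cap\Omega^0=H^+\cap H^-$. Let

$$r(\sigma)=1/\operatorname{dist}(\sigma,\{\sigma_*,\bar\sigma_*\}).$$

On both domains $r\le1/(\rho\cos\vartheta)$. On $V$ we also have $r\le1/\operatorname{Re}\zeta$.

For $\rho=0$, the closure of $(\Omega^+\cup\Omega^0)/m$ does not depend on $m$. The half-plane touches the polygon only at $S_*$, and the wedge enters the polygon only within the strip. On this closed set:

- $Y$ is continuous, $Y^N\neq1$, and $Y\sim S$ at infinity;
- $Y$ vanishes only at $S_*$ and $\bar S_*$, and $S-S_*\sim-Y^{N+1}/(N+1)$ near $S_*$.

By compactness, on $\Omega^+\cup\Omega^0$,

$$|u|+|uw|=O(r),\qquad \omega:=\frac w{1+w}=O(1).\tag{4.1}$$

The constants here and in Sections 4.2–4.3 are independent of $m$ and $\rho$.

### 4.2 Two solutions

Write $p=u^n(1+\xi)$ and $q=u^n(1+\eta)$. From now on $'=d/d\sigma$. Equation (2.4) becomes

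$$\xi'=-Z\xi+(\ell+Zu)(1+\xi),\qquad \eta'=Z\eta+(\ell+Zu)(1+\eta),\tag{4.2}$$

where

$$\ell=nu(1+w),\qquad Z=\frac{W_0}{W}=\frac1{1+\omega(\xi+\eta+\xi\eta)}.$$

Let $\chi=\ell+u$. By (4.1), $\chi=O(r)$ and $\chi'=O(r^2)$. The vector $\psi=(\xi-\chi,\eta+\chi)$ satisfies $\psi'=J\psi+\mathcal N$, with

$$\begin{aligned}
\mathcal N_1&=(1-Z)(\xi-u)+(\ell+Zu)\xi-\chi',\\
\mathcal N_2&=(Z-1)(\eta+u)+(\ell+Zu)\eta+\chi'.
\end{aligned}$$

For $|\psi|\le r$ we have $\mathcal N=O(r^2)$ and $D_\psi\mathcal N=O(r)$. If $\psi=O(r^2)$, then $Z=1+O(r^2)$ and $\partial_\xi Z=-\omega+O(r)$. In that case

$$\partial_{\psi_1}\mathcal N_1=\chi+\omega\ell+O(r^2)=\frac{\Lambda'}{\Lambda}+O(r^2),\qquad \Lambda:=Y^{2n}(Y^N-1)^{-1/2}.\tag{4.3}$$

The last equality holds because $\Lambda$ is a constant multiple of $u^{-n}W_0^{-1/2}$. On $V$ we take the branch with $\Lambda\sim Y^{n+1}$ at infinity.

**Lemma 4.1.** *If $\rho$ is large enough, independently of $m$, there are analytic solutions $\psi^+$ on $\Omega^+$ and $\psi^0$ on $\Omega^0$, both of size $O(r^2)$. The solution $\psi^0$ is real on the real axis.*

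*Proof.* We solve

$$\psi_1(\sigma)=\int^\sigma e^{t-\sigma}\mathcal N_1\,dt,\qquad \psi_2(\sigma)=-\int_\sigma^{\sigma+\infty}e^{\sigma-t}\mathcal N_2\,dt .$$

In $\Omega^+$, the first path comes from infinity on the upper left, parallel to the boundary. In $\Omega^0$, it is the segment from the vertex to $\sigma$. The second path is horizontal in both cases.

On all these paths the exponential factor is at most $e^{-|t-\sigma|\sin\vartheta}$, and $r(t)\le r(\sigma)(1+|t-\sigma|)$. So the operator maps the ball of analytic functions with $|\psi|\le r$ into $\{|\psi|\le Cr^2\}$. Its Lipschitz constant in the norm $\sup|\psi|/r$ is $O(1/\rho)$. For large $\rho$ it is a contraction of the ball. On $\Omega^0$ it commutes with complex conjugation. ∎

Let $p^0$ be the function $p$ associated with $\psi^0$. By (U), the solution $\psi^+$ corresponds to $(p^+,q^+)$. Since (2.4) is real, (U) also gives $p^-(u)=\overline{p^+(\bar u)}$. Therefore, for small $u>0$,

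$$p^+-p^-=2i\operatorname{Im}(p^+-p^0).\tag{4.4}$$

### 4.3 The difference of the two solutions

**Lemma 4.2.** *Let $\Delta=\psi^+-\psi^0$. There is $C_m\in\mathbb C$ such that, on $V$,*

$$|\Delta_2|\le|\Delta_1|,\qquad \Delta_1=C_m\,e^{-\zeta}\Lambda\,e^{O(1/\operatorname{Re}\zeta)}.$$

*Proof.* We have $\Delta'=(J+\mathcal M)\Delta$ with $\mathcal M=O(r)$, and $\mathcal M_{11}=\Lambda'/\Lambda+O(r^2)$ by (4.3). We may assume $\Delta\not\equiv0$, so that $\Delta$ has no zeros.

Since $\Delta$ is bounded and $\rho$ is large, Lemma 2.1(1) gives $|\Delta_2|<|\Delta_1|$. The bounded function $\Gamma=\Delta_2/\Delta_1$ satisfies $\Gamma'=2\Gamma+O(r)$. Integrating from $+\infty$ gives $\Gamma=O(1/\operatorname{Re}\zeta)$. Hence

$$\frac{\Delta_1'}{\Delta_1}=-1+\frac{\Lambda'}{\Lambda}+O\big((\operatorname{Re}\zeta)^{-2}\big).$$

We integrate this along horizontal rays. The constant $C_m$ is the same on all of them, because the integral of the error over a vertical segment of fixed length tends to zero as $\operatorname{Re}\zeta\to\infty$. ∎

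Put $\mu=me^{i\vartheta}$, so that $\sigma_*=A\mu$. Define

$$E(\mu)=\mu^{-\gamma}e^{A\mu},\qquad c_m=C_m\,e^{i\vartheta\gamma}m^{\gamma-n-1}.$$

Fix $m$ and let $u\to0^+$. Lemma 4.2 gives

$$p^+-p^0=u^n\Delta_1=u^{-1}e^{-1/u}\big(c_mE(\mu)+o(1)\big).$$

Comparing this with (2.2) through (4.4), we obtain the exact identity

$$\frac{2\pi}{n!}\,G(-m^N)=-2\operatorname{Im}\big(c_mE(\mu)\big).\tag{4.5}$$

### 4.4 The limit equation

**Lemma 4.3.** *As $m\to\infty$, $c_m\to-ic$ for some real $c\ne0$.*

*Proof.* **Step 1: convergence of the solutions.** Locally uniformly in $\zeta\in H^+\cup H^-$, we have $Y^{N+1}\sim-(N+1)\zeta/m$. Hence $u\to0$, $\omega\to1$ and $uw\to1/((N+1)\zeta)$. So (4.2) converges to

$$\begin{aligned}
\xi'&=-\frac{\xi}{(1+\xi)(1+\eta)}+\frac{n(1+\xi)}{(N+1)\zeta},\\
\eta'&=\frac{\eta}{(1+\xi)(1+\eta)}+\frac{n(1+\eta)}{(N+1)\zeta}.
\end{aligned}\tag{4.6}$$

In the variable $\zeta$, the wedges $\Omega^0$ exhaust $H^-$. By Montel's theorem, $(\xi^+,\eta^+)$ and $(\xi^0,\eta^0)$ have subsequential limits $\Psi^+$ on $H^+$ and $\Psi^-$ on $H^-$. These solve (4.6) and are $O(1/|\zeta|)$.

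By Lemma 2.1(2), such a solution is unique in any sector around one half of the imaginary axis. So the full families converge, and $\Psi^-(\zeta)=\overline{\Psi^+(\bar\zeta)}$.

**Step 2: convergence of $c_m$.** For real $\zeta>\rho$ we have $0<\arg Y<\vartheta$. Therefore $\arg Y\to\pi/(N+1)$ and $(Y^N-1)^{-1/2}\to-i$. Since $\vartheta\gamma=\frac\pi2+\frac\pi{N+1}$, this gives

$$\Lambda\sim e^{i\vartheta\gamma}\big((N+1)\zeta/m\big)^{n+1-\gamma}.$$

By Lemma 4.2, $c_m$ is bounded, and each of its accumulation points $c_\infty$ satisfies

$$\Psi_1^+-\Psi_1^-=c_\infty\,e^{-\zeta}\big((N+1)\zeta\big)^{n+1-\gamma}e^{O(1/\zeta)}.$$

Letting $\zeta\to\infty$ shows that $c_\infty$ is unique. It is purely imaginary, because the left side is.

**Step 3: the limit is not zero.** Suppose that $c_\infty=0$. Since $|\Delta_2|\le|\Delta_1|$, we get $\Psi^+=\Psi^-$ on $V$. So they define one solution on $H^+\cup H^-$.

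Equation (4.6) is invariant under $(\zeta,\xi,\eta)\mapsto(-\zeta,\eta,\xi)$, which gives a second solution on $-(H^+\cup H^-)$. The two domains overlap in two sectors around the imaginary axis. There the solutions agree, by Lemma 2.1(2). We obtain a solution of (4.6) that is analytic at $\zeta=\infty$ and vanishes there.

Now substitute $\zeta=1/((N+1)u^{N+1})$, $p=u^n(1+\xi)$ and $q=u^n(1+\eta)$. This gives a convergent solution of

$$p=u^n+pq\,\frac{dp}{du},\qquad q=u^n-pq\,\frac{dq}{du}.$$

The unique formal solution of this system is obtained by the iteration (2.3), with $L=pq\,d/du$. Lemma 2.3 with $\theta=0$ shows that $p\succeq0$ and $pq\succeq u^{2n}$. Hence $p_n=1$ and $p_{j+2n-1}\ge j\,p_j$ for all $j$. So the series diverges, which is a contradiction. ∎

### 4.5 End of the proof of Theorem 1.5

Let $K_n=n!\,c/(2\pi)$. By (4.5) and Lemma 4.3,

$$G(\mu^N)=K_n\big(E(\mu)+E(\bar\mu)\big)+o(|E(\mu)|)\qquad\text{on the rays }\arg\mu=\pm\vartheta.$$

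We extend this to the sector $|\arg\mu|\le\vartheta$, $|\mu|\ge1$. Using the principal branch of $\mu^{-\gamma}$, define

$$F(\mu)=\frac{G(\mu^N)-K_n\big(E(\mu)+E(\mu e^{-2i\vartheta})+E(\mu e^{2i\vartheta})\big)}{E(\mu)}.$$

Since $\cos3\vartheta<\cos\vartheta$, the function $F$ tends to zero along both boundary rays. By Theorem 1.4, $|F|\le\exp(C|\mu|^{2N/5})$. The sector has opening $2\pi/N$, and $2N/5<N/2$. By the Phragmén–Lindelöf theorem, $F$ is bounded. By Lindelöf's theorem, $F\to0$ uniformly in the sector.

For $0\le\arg\mu\le\vartheta$, we have $E(\mu e^{2i\vartheta})=o(|E(\mu)|)$ uniformly. Write $\mu=me^{i\vartheta}$, with $m$ now complex. Then

$$E(me^{\pm i\vartheta})=m^{-\gamma}e^{m\vartheta\cot\vartheta}e^{\pm i\vartheta(m-\gamma)}.$$

This gives (1.4) for $-\vartheta\le\arg m\le0$. The other half of the sector follows by conjugation. For $\mu>0$ we get $G(\mu^N)\sim K_nE(\mu)$, and $G\ge1$ there, so $K_n>0$.

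Finally, the zeros of $\cos(\vartheta(m-\gamma))$ are the points $N(k+\frac1{N+1})$, $k\in\mathbb Z$. Outside discs of any fixed small radius around them, the cosine is bounded below by a positive multiple of $e^{\vartheta|\operatorname{Im}m|}$. So, for large $|m|$, formula (1.4) excludes zeros outside these discs. Rouché's theorem gives exactly one simple zero in each disc, and this zero is real by symmetry. Since $-m^N$ covers the whole $\lambda$-plane for $|\arg m|\le\vartheta$, the theorem is proven. ∎

## Appendix A. Proof of Lemma 2.1

We use the Euclidean norm. Along a horizontal segment,

$$\big(|\Delta_2|^2-|\Delta_1|^2\big)'\ge2(1-\|\mathcal M\|)|\Delta|^2\ge0.$$

So the inequality $|\Delta_2|\ge|\Delta_1|$ persists to the right. While it holds, $|\Delta_2|'\ge(1-\sqrt2/4)|\Delta_2|\ge|\Delta_2|/2$. The statement to the left is symmetric. This proves item 1.

For item 2, take a point $\sigma=\pm it$ in the sector, with $t$ large. Move to the right if $|\Delta_2|\ge|\Delta_1|$ there, and to the left otherwise. We stay in the sector for a distance proportional to $t$. By item 1 and the boundedness of $\Delta$, we get $|\Delta(\pm it)|\le Ce^{-\epsilon t}$ for some $\epsilon>0$.

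On the other hand, $iJ$ is skew-Hermitian. So along the imaginary axis $\frac{d}{dt}|\Delta|\ge-C|\Delta|/t$, and a non-zero solution decays at most like a power of $t$. Hence $\Delta\equiv0$. ∎

## References

[BCGG23] I. Baldomá, M. J. Capiński, M. Giralt, M. Guardia, *Breakdown of homoclinic orbits to L3: Nonvanishing of the Stokes constant*, arXiv:2312.13138.

[BCGS23] I. Baldomá, M. J. Capiński, M. Guardia, T. M. Seara, *Breakdown of heteroclinic connections in the analytic Hopf-zero singularity: Rigorous computation of the Stokes constant*, J. Nonlinear Sci. 33 (2023), 28; arXiv:2206.13840.

[BCS13] I. Baldomá, O. Castejón, T. M. Seara, *Exponentially small heteroclinic breakdown in the generic Hopf-zero singularity*, J. Dynam. Differential Equations 25 (2013), 335–392.

[BGLP26] R. Barrio, V. Gelfreich, J. T. Lázaro, J. R. Pacha, *Singularly embedded solitons and Stokes phenomenon in the fifth order KdV equation*, arXiv:2611.18102.

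[BGP24] I. Baldomá, M. Guardia, D. E. Pelinovsky, *On a countable sequence of homoclinic orbits arising near a saddle-center point*, arXiv:2412.01563.

[BIS20] I. Baldomá, S. Ibáñez, T. M. Seara, *Hopf-zero singularities truly unfold chaos*, Commun. Nonlinear Sci. Numer. Simul. 84 (2020), 105162.

[BS08] I. Baldomá, T. M. Seara, *The inner equation for generic analytic unfoldings of the Hopf-zero singularity*, Discrete Contin. Dyn. Syst. Ser. B 10 (2008), 323–347.

[CCK06] O. Costin, R. D. Costin, M. Kohut, *Rigorous bounds of Stokes constants for some nonlinear ODEs at rank one irregular singularities*, arXiv:math/0608316.

[GS01] V. Gelfreich, D. Sauzin, *Borel summation and splitting of separatrices for the Hénon map*, Ann. Inst. Fourier 51 (2001), 513–567.

[K24] K. U. Kristiansen, *Improved Gevrey-1 estimates of formal series expansions of center manifolds*, arXiv:2410.08088.

[KS24] K. U. Kristiansen, P. Szmolyan, *Analytic weak-stable manifolds in unfoldings of saddle-nodes*, arXiv:2403.01488.

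[TP06] A. Tovbis, D. Pelinovsky, *Exact conditions for existence of homoclinic orbits in the fifth-order KdV model*, Nonlinearity 19 (2006), 2277–2312.
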